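# A Short Analysis of Scalable Distributed String Sorting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurpicz, Mehnert, Sanders, and Schimek showed that strings can be sorted on $p$ processors with latency about $p^{1/k}$ while communicating little more than their distinguishing prefixes $k$ times. We give a short, self-contained proof of their running time bound. Their analysis of prefix doubling switches between two duplicate detection algorithms and distinguishes several cases. Ours uses one algorithm and one geometric series. The merge sort needs only a counting argument and a padded prefix sum. The resulting bound has fewer terms and holds as soon as there are at least $p$ strings.

## 1 Introduction

To sort a set of strings, it suffices to read the shortest prefix of each string that no other string shares. The total length $D$ of these *distinguishing prefixes* can be far smaller than the input. On a distributed-memory machine with $p$ processing elements (PEs), one therefore aims at work and communication of about $D/p$ per PE, with far fewer than $p$ message start-ups. The multi-level prefix doubling merge sort (PDMS) of Kurpicz et al. [6] achieves this. We simplify the proof of that result.

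**Related Work.** Bingmann et al. [3] introduced single-level PDMS. It estimates the distinguishing prefixes by testing prefixes of doubling length in a distributed Bloom filter [10]. It then sorts them by a merge sort with character-based regular sampling, which extends the technique of [11]. Ellert et al. [4] use doubling with fingerprints on the PRAM and bound its work by a geometric series. Axtmann et al. [1] developed multi-level sorting for atomic keys.

Kurpicz et al. [6] combine [1] and [3], and we know of no simpler proof than theirs. They analyze a $k$-level Bloom filter by a weighted balls-into-bins lemma and an induction over the grid dimensions. That analysis requires many keys, so they switch to hypercube quicksort when few strings remain. The cost is then bounded separately for several ranges of $D/n$. They also rely on Elias–Fano coding, fast integer sorting, and the two-phase data delivery algorithm of [1].

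Our tools are classical. Combining equal keys on their way to a random destination is familiar from Ranade's shared-memory emulation [8]. Counting the packets that can reach a link is the usual argument for randomized routing [12]. We select splitters by the parallel version [1] of quickselect [5]. Charging each piece a fixed extra weight before dividing work evenly is a known load balancing device; see, e.g., [7].

**Our Contribution.** We prove the PDMS bound of [6] (Theorem 7) and, along the way, their merge sort bound (Theorem 4). Three observations shorten the proof.

- The number of keys in a *single message* of the grid is dominated by a binomial variable, whatever the multiplicities of the keys. Neither weights nor induction are needed.
- This bound holds for any number of keys, up to an additive term that is no larger than the cost already allowed for finding splitters. The second detection algorithm and the case analysis disappear.
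- If samples are treated as character positions, each bucket is rounded to a string boundary only once. A single padded prefix sum then assigns the buckets to PEs.

The algorithm keeps the structure of PDMS, but we change some subroutines. Fingerprints come from a larger polynomial range and are sent uncompressed. All levels use the same sampling distance, and splitters are selected without sorting the sample. The assignment and the truncated strings are padded. We use no lemma of [6].

## 2 Preliminaries

**Machine Model and Communication Primitives.** We use the model of [6]. There are $p=r^k$ PEs with single-ported communication, where $r\ge2$ is an integer. A message of $h$ bits takes time $\alpha+\beta h$. Broadcast, all-reduce, and prefix sum on vectors of $h$ bits take time $O(\alpha\log p+\beta h)$ [9].

Let $\mathrm{Exch}(h,r)$ be the time for an exchange in which every PE sends and receives at most $h$ bits in at most $r$ messages [1]. We have
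$$\alpha r+\beta h\le \mathrm{Exch}(h,r)\le p(\alpha+\beta h),$$
where the upper bound comes from $p$ cyclic shifts.

Operations on characters, indices, and $O(\log p)$-bit keys take constant time. As in [6], hash functions are fully random, are known to all PEs, and take time linear in the length of their argument. Logarithms are binary, and inside $O(\cdot)$ they are taken to be at least 1.

**String Properties and Input Format.** The input consists of $n\ge p$ distinct strings with $N$ characters in total, each ending in a sentinel. The $l$-prefix of a string shorter than $l$ is the whole string.

| Symbol | Meaning |
|---|---|
| $\sigma$ | alphabet size, including the sentinel |
| $\hat\ell,\ \check\ell$ | largest and smallest string length |
| $\mathrm{dist}(s)$ | one plus the length of the longest prefix that $s$ shares with another string |
| $D,\ \hat d$ | sum and maximum of $\mathrm{dist}(s)$ |
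| $\nu,\ \Lambda$ | largest number of input strings and of input characters on a PE |

Put $l_0=\lceil\log_\sigma n\rceil$. The distinguishing prefixes form a prefix-free set, so Kraft's inequality and convexity give $D/n\ge\log_\sigma n$. Since also $D/n\ge 1$, we obtain
$$l_0\le 2D/n,\qquad l_0\le\hat d,\qquad \log p\le l_0\log\sigma. \tag{1}$$

**Algorithmic Building Blocks.** The LCP loser tree [2] merges $K$ sorted sequences with $z$ strings and $M$ characters in time $O(K+z\log K+M)$. The longest common prefix (LCP) arrays it needs can be computed in time $O(M)$ by comparing neighbors. Taking $K=z$ gives a local sorting algorithm.

For random variables $X_i$ and $b>1$, Jensen's inequality gives
$$\mathbb E\max_i X_i\le\log_b\sum_i\mathbb E\,b^{X_i}. \tag{2}$$

## 3 Multi-Level String Sorting

Multi-level merge sort (MS) sorts locally and then runs $k$ levels. On level $t$, each group of $p'=r^{k-t+1}$ consecutive PEs splits into $r$ subgroups of $p''=p'/r$ PEs in three steps.

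1. **Partitioning.** Choose splitters $f_1\le\dots\le f_{r-1}$, and put $f_0=-\infty$ and $f_r=\infty$. Bucket $\mathcal B^j$ consists of the group's strings $s$ with $f_j<s\le f_{j+1}$. Its part on PE $i$ is $\mathcal B_i^j$.
2. **Assignment and exchange.** Send $\mathcal B^j$ to subgroup $j$.
3. **Merging.** Every PE merges the sequences it receives.

After level $k$ the strings are globally sorted. We maintain the invariant that *every PE holds a sorted array of at most $6\Lambda$ characters*. Since $p\le n\le\sigma^{\hat\ell}$ and $\hat\ell\le\Lambda\le n\hat\ell$, all counters below have $O(\hat\ell\log\sigma)$ bits.

### 3.1 Distributed Partitioning

A *position* is a pair $(s,x)$ with $1\le x\le|s|$. Positions are ordered first by $s$ and then by $x$. Let $\omega=\lceil\Lambda/(kr)\rceil$. Every PE samples every $\omega$-th of its positions, which gives at most $6kr$ samples.

Suppose the group has $V$ samples. For $0<j<r$, let $g_j$ be the sample of rank $\lceil jV/r\rceil$, and let $f_j$ be its string. If $V=0$, take $g_j=f_j=\infty$. The following lemmas are proved in Appendix A.

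**Lemma 1.** *On every level, each bucket has at most $4\Lambda p''$ characters.*

**Lemma 2.** *On every level, all groups can find their splitters and distribute them to their PEs in expected time*
$$O\big((\alpha\log p+kr\hat\ell+\beta r\hat\ell\log\sigma)\log p\big).$$

### 3.2 String Assignment and Exchange

For each $j$, lay out $\mathcal B_0^j,\dots,\mathcal B_{p'-1}^j$ on a line, using one unit per character. Leave a gap of length $\Lambda/r$ after each local bucket. By Lemma 1, the total length is at most
$$4\Lambda p''+p'\Lambda/r=5\Lambda p''.$$
Cut the line into $p''$ half-open segments of length $5\Lambda$, one for each PE of subgroup $j$. A string goes to the PE in whose segment it starts. One prefix sum on vectors of length $r$ determines all destinations.

**Theorem 3 (Padded Assignment).** *Every PE sends at most $3r$ messages and receives at most $5r$ messages. It receives at most $6\Lambda$ characters in total.*

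*Proof.* A local bucket has length at most $6\Lambda$, so it meets at most three segments. Strings from different senders start more than $\Lambda/r$ apart, so a segment has at most $5r$ senders. The strings starting in a segment have total length at most $5\Lambda+\hat\ell\le6\Lambda$. ∎

Every message is sorted, so merging restores the invariant.

### 3.3 Overall Running Time

The initial sort takes time $O(\nu\log\nu+\Lambda)$. Each level has the following costs.

1. **Partitioning.** Lemma 2 bounds the selection. Sampling takes time $O(\Lambda)$. Merging the splitters with the local array yields the local buckets in time $O(\Lambda+r\hat\ell)$, because each comparison can be charged to the length of the smaller string.
2. **Assignment and exchange.** The prefix sum is within the bound of Lemma 2. The exchange takes time $\mathrm{Exch}(O(\Lambda\log\sigma),5r)$.
3. **Merging.** A PE receives at most $6\Lambda/\check\ell$ strings and merges them in time $O(r+(\Lambda/\check\ell)\log r+\Lambda)$.

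Summing over the levels and using $k\log r=\log p$ proves the following.

**Theorem 4.** *Multi-level MS runs in expected time*
$$O\Big(\nu\log\nu+k\Lambda+\frac{\Lambda}{\check\ell}\log p+k\big(\alpha\log p+kr\hat\ell+\beta r\hat\ell\log\sigma\big)\log p\Big)+k\,\mathrm{Exch}\big(O(\Lambda\log\sigma),5r\big).$$

For balanced inputs, $\nu=O(n/p)$ and $\Lambda=O(N/p)$. Since $N\le n\hat\ell$, Theorem 4 then implies the bound of [6]:
$$
\begin{aligned}
T_{\rm MS}(n,N,\hat\ell)={}&O\Big(\frac np\log\frac np+\frac Dp+k\frac{\tilde N}p+\frac{\tilde n}p\log p+\alpha k\log^2p+k^2r\hat\ell\log p\,(1+\beta\log\sigma)\Big)\\
&+(1+o(1))\,k\,\mathrm{Exch}\Big(O\Big(\frac{\tilde N}p\log\sigma\Big),O(r)\Big),
\end{aligned}
$$
where $\tilde N=N+k^2r\hat\ell p$ and $\tilde n=(\hat\ell/\check\ell)(n+k^2rp)$.

## 4 Multi-Level Prefix Doubling Merge Sort

PDMS sorts prefixes in place of whole strings and reports the input positions in sorted order. From now on we assume the following.

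> **(A)** Every PE holds $O(n/p)$ strings, whose distinguishing prefixes have total length $O(D/p)$. Moreover, $p\le n\le p^{O(1)}$ and $k\le\log p/(2\log\log p)$.

The last condition says that $r\ge\log^2p$. The hypotheses in [6] are (A) together with $n/p=\omega(k^2r\log p\log\log p)$.

We need one detection routine, which is analyzed in Appendix B.

**Theorem 5 (Duplicate Detection).** *Let $p=q^\kappa$ with an integer $q\ge 2$, and let every PE hold at most $h$ keys of $O(\log p)$ bits. The PEs can determine exactly which of their keys occur more than once globally, in expected time*
$$O\big(\kappa\,(\alpha q+(h+q\log p)(1+\beta\log p))\big).$$

Prefix doubling proceeds in rounds $i=0,1,\dots$ with lengths $l_i=2^il_0$. Initially all strings are active. In round $i$, a fresh hash function maps the $l_i$-prefix of each active string to a *fingerprint* in a range of size $m=4pn^2$. We apply Theorem 5 with $q=r$ and $\kappa=k$. A string $s$ with a unique fingerprint retires and gets the length $\delta(s)=l_i$.

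**Theorem 6 (Prefix Doubling).** *Under (A), lengths $\delta(s)\ge\max(\mathrm{dist}(s),l_0)$ can be computed in expected time*
$$O\Big(\alpha kr\log\hat d+k\Big(\frac Dp+r\hat d\log p\Big)(1+\beta\log\sigma)\Big).$$
*They satisfy $\mathbb E\max_s\delta(s)=O(\hat d)$. On every PE they sum to $O(2^JD/p)$, where $J\ge0$ is an integer random variable with $\Pr[J\ge j]\le(4p)^{-j}$.*

Appendix C proves this for the rounds just described. It counts the hashing of prefixes as local work, that is, by its total on each PE. This is the measure used in [3], and [6] likewise charges only $O(D/p)$ for it. In synchronized rounds, PEs may also have to wait for each other's hashing. Appendix D reorders the hashing so that Theorems 6 and 7 hold with this waiting included. Every other step in this paper is already charged at its maximum over the PEs.

**Theorem 7.** *Under (A), multi-level PDMS with $r=\sqrt[k]p$ and character-based sampling and assignment runs in expected time*
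$$O\Big(\frac np\log n+\alpha kr\log\hat d+k\Big(\frac Dp+kr\hat d\log p\Big)(1+\beta\log\sigma)\Big)+k\,\mathrm{Exch}\Big(O\Big(\frac Dp\log\sigma\Big),O(r)\Big).$$

*Proof.* Apply Theorem 6, and let $l=\lceil\sum_s\delta(s)/n\rceil$. Then
$$\max(l_0,D/n)\le l\le\max_s\delta(s)\qquad\text{and}\qquad l=O(2^JD/n).$$
Replace each string $s$ by its $\delta(s)$-prefix, followed by its input position written with $l$ characters, and then a new sentinel. This preserves the order, since any two strings differ within both of their distinguishing prefixes.

The new instance takes time $O(\Lambda)$ to build, apart from $O(1)$ collective operations. Its parameters satisfy
$$\nu=O(n/p),\qquad\Lambda=O(2^JD/p),\qquad\check\ell\ge D/n,\qquad\mathbb E\,\hat\ell=O(\hat d).$$
In particular, $\Lambda/\check\ell=O(2^Jn/p)$. Sort it using Theorem 4.

The $O(\cdot)$ part of that theorem is linear in $\Lambda$, $\Lambda/\check\ell$, and $\hat\ell$. Since $\mathbb E\,2^J=O(1)$ and $\log^2p\le r$, its expectation is within the claimed bound. For $J=0$, the exchanges cost what is claimed. The event $J\ge1$ adds at most
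$$\sum_{j\ge1}(4p)^{-j}\,kp\Big(\alpha+\beta\,O\Big(2^j\frac Dp\log\sigma\Big)\Big)=O\Big(\alpha k+\beta k\frac Dp\log\sigma\Big)$$
to their expected cost. ∎

The main theorem of [6] states the bound
$$O\Big(\alpha kr\log\hat d+\beta k\frac np\log p+k\frac np\log k\log\log\sigma\Big)+T_{\rm MS}(n,D,\hat d).$$
Theorem 7 implies it term by term. We have $\frac np\log n\le\frac np\log\frac np+\frac{\tilde n}p\log p$. The term $\beta k\frac Dp\log\sigma$ is absorbed by the exchanges, as it is in [6]. All our other terms are bounded by ones that appear there explicitly.

## 5 Conclusion and Future Work

The running time of multi-level PDMS follows from a binomial bound per message, a geometric series, and two counting arguments for the merge sort. The proof uses fully random hash functions, and it would be useful to know how little independence suffices. Our longer fingerprints and padding cost constant factors, whose practical effect we have not measured.

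## References

1. M. Axtmann, T. Bingmann, P. Sanders, C. Schulz. Practical massively parallel sorting. SPAA 2015. arXiv:1410.6754.
2. T. Bingmann, A. Eberle, P. Sanders. Engineering parallel string sorting. *Algorithmica* 77(1), 2017.
3. T. Bingmann, P. Sanders, M. Schimek. Communication-efficient string sorting. IPDPS 2020. arXiv:2001.08516.
4. J. Ellert, J. Fischer, N. Sitchinava. LCP-aware parallel string sorting. Euro-Par 2020. arXiv:2006.02219.
5. C. A. R. Hoare. Algorithm 65: Find. *Commun. ACM* 4(7), 1961.
6. F. Kurpicz, P. Mehnert, P. Sanders, M. Schimek. Scalable distributed string sorting. ESA 2024. We refer to the version arXiv:2404.16517.
7. D. Merrill, M. Garland. Merge-based parallel sparse matrix-vector multiplication. SC 2016.
8. A. G. Ranade. How to emulate shared memory. *J. Comput. Syst. Sci.* 42(3), 1991.
9. P. Sanders, K. Mehlhorn, M. Dietzfelbinger, R. Dementiev. *Sequential and Parallel Algorithms and Data Structures*. Springer, 2019.
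10. P. Sanders, S. Schlag, I. Müller. Communication efficient algorithms for fundamental big data problems. IEEE Big Data 2013.
11. H. Shi, J. Schaeffer. Parallel sorting by regular sampling. *J. Parallel Distrib. Comput.* 14(4), 1992.
12. L. G. Valiant, G. J. Brebner. Universal schemes for parallel communication. STOC 1981.

## A Distributed Partitioning

*Proof of Lemma 1.* Let the group hold $W$ characters, and put $g_0=-\infty$ and $g_r=\infty$. At most $V/r\le W/(\omega r)$ samples lie strictly between $g_j$ and $g_{j+1}$.

On each PE, the positions in this open interval are consecutive. If they include $c$ samples, there are at most $c\omega+\omega-1$ of them. The interval contains all positions of $\mathcal B^j$ except those of the single string $f_{j+1}$. Hence $\mathcal B^j$ has at most
$$\frac Wr+p'(\omega-1)+\hat\ell\le\frac Wr+\frac{p''\Lambda}k+\Lambda$$
characters.

Dividing by $p''=r^{k-t}$ shows that level $t$ raises the average number of characters per PE in a group by at most $\Lambda/k+\Lambda/r^{k-t}$. This average starts at no more than $\Lambda$, so it never exceeds $\Lambda+\Lambda+2\Lambda$. ∎

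*Proof of Lemma 2.* Run quickselect for all wanted ranks at once. The pivots chosen so far cut the group's sorted sample into intervals. Fewer than $r$ of these intervals contain a wanted rank.

One iteration draws a uniform pivot from each such interval, using a prefix sum over the local interval sizes and a broadcast of random indices. An all-reduce with one slot per pivot distributes the pivots. They arrive in sorted order, so each PE ranks them among its samples by one merge. A second all-reduce gives their global ranks. The iteration takes time $O(\alpha\log p+kr\hat\ell+\beta r\hat\ell\log\sigma)$.

Fix a wanted rank with $z$ remaining candidates. A pivot of rank $i$ among them leaves at most $\max(i-1,z-i)$ candidates, which averages to at most $3z/4$. Initially $z\le6krp\le6p^2$, and all groups together want fewer than $p$ ranks. So more than $j$ iterations are needed with probability at most $6p^3(3/4)^j$. The expected number of iterations is therefore $O(\log p)$. ∎

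## B Distributed Duplicate Detection

*Proof of Theorem 5.* Write PE numbers with $\kappa$ digits in base $q$. A fresh hash function gives each key a uniformly random *home* PE. Every PE first combines its equal keys into one copy.

In stage $t=1,\dots,\kappa$, a PE sends each copy to the PE obtained by replacing its own $t$-th digit with that of the key's home. The receiver again combines equal keys. A flag on each copy records whether it stands for more than one occurrence. After stage $\kappa$, each key has exactly one copy, at its home, and the flag is the answer. The answers return along the recorded paths at no greater cost.

**Communication.** Fix a message from $u$ to $v$ in stage $t$, and let $X$ be its number of keys. A key in this message satisfies two conditions:

- It started on one of the $q^{t-1}$ PEs that agree with $u$ in digits $t,\dots,\kappa$.
- Its home agrees with $v$ in digits $1,\dots,t$.

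At most $q^{t-1}h$ distinct keys satisfy the first condition. Each satisfies the second independently with probability $q^{-t}$. No key appears twice in a message, so $\mathbb E\,2^X\le e^{h/q}$.

There are at most $\kappa pq\le p^2$ messages. By (2), the largest number $Y$ of keys in any message satisfies
$$\mathbb E\,Y=O(h/q+\log p).$$
A stage consists of $q-1$ cyclic shifts along its dimension, so it takes time $O(q(\alpha+\beta Y\log p))$.

**Local work.** Keys have $O(\kappa)$ digits in base $q$. The initial combining therefore takes time $O(\kappa(h+q))$ by radix sort.

In a stage, a PE receives $z\le qY$ copies, and each key $x$ occurs $c_x\le q$ times. Combine them in a hash table with $2z$ cells and fresh random probe sequences. All occurrences of $x$ need the same number $G_x$ of probes. Given the earlier insertions, $G_x$ is dominated by a geometric variable $G$ with parameter $1/2$. Since $\mathbb E(4/3)^G=2$, concavity gives $\mathbb E(4/3)^{c_xG/q}\le2^{c_x/q}$.

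Conditioned on the received keys, the total number $P$ of probes thus satisfies $\mathbb E(4/3)^{P/q}\le2^{z/q}\le2^Y$. By (2), the slowest PE needs expected time $O(q(Y+\log p))$. Summing over the $\kappa$ stages proves the theorem. ∎

## C Distinguishing Prefix Approximation via Doubling

*Proof of Theorem 6.* Two strings with the same $l_i$-prefix have equal fingerprints in rounds $0,\dots,i$, so neither retires in those rounds. Hence $\delta(s)\ge\mathrm{dist}(s)$ always holds.

Let $i(s)$ be the first round with $l_{i(s)}\ge\mathrm{dist}(s)$, so that $l_{i(s)}\le\max(l_0,2\,\mathrm{dist}(s))$. From this round on, $s$ survives each round with conditional probability at most $n/m$. Let $J$ be the largest number of such rounds that any string survives. For $j\ge1$,
$$\Pr[J\ge j]\le n(n/m)^j\le(4p)^{-j}.$$
Moreover, $\delta(s)\le2^J\max(l_0,2\,\mathrm{dist}(s))$. By (1) and (A), we get $\max_s\delta(s)\le2^{J+1}\hat d$, and the lengths on any PE sum to at most $B=O(2^JD/p)$. This proves the claims about the lengths.

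A PE hashes at most $2B$ characters in total. A string that is active in round $i$ has $\delta(s)\ge l_i$, so a PE has at most $B/l_i$ active strings in that round. These bounds sum to at most $2B/l_0$. The number of rounds is $R\le J+1+\log(2\hat d/l_0)$.

Condition on the fingerprint functions, which determine the active strings of every round. By Theorem 5, all duplicate detections together take expected time
$$O\Big(\alpha krR+k\Big(\frac B{l_0}+Rr\log p\Big)(1+\beta\log p)\Big).$$
This also covers the all-reduce in each round that tests for termination. By (1), we have $1+\beta\log p\le l_0(1+\beta\log\sigma)$. Finally, $\mathbb E\,B=O(D/p)$, and $\mathbb E\,R$ is both $O(\log\hat d)$ and $O(\hat d/l_0)$. Taking expectations gives the stated bound. ∎

## D Accounting for Waiting Times

Each PE hashes $O(D/p)$ characters in expectation, but different PEs may do most of this work in different rounds. Synchronized rounds then take longer than the local work suggests. This appendix goes beyond the analysis in [6] and proves Theorem 6 with all waiting included. The idea is to let a string advance as soon as a match for it is known.

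**Algorithm.** Put $T=\lceil\log\nu\rceil+1\le\nu$ and $\tau_i=\lceil T/(i+1)^2\rceil$. We make *attempts* with $L=l_0,2l_0,4l_0,\dots$ until one succeeds. Each attempt uses a fresh hash function.

The job $(s,i)$ has *depth* $i$. It computes a fingerprint of the pair consisting of $i$ and the $2^iL$-prefix of $s$, and it is charged $2^iL$ units of work. Initially, all jobs of depth 0 are released. To *test* depth $i$, we run duplicate detection on all depth-$i$ fingerprints computed so far. If the fingerprint of $s$ is repeated, we release $(s,i+1)$ unless it is already released.

An attempt has $14T$ steps, each with two parts.

1. Every PE works on its released, unfinished jobs until none is left or it has spent $\lceil\nu L/T\rceil$ units. Jobs may be interrupted and resumed.
2. All depths $i$ for which $\tau_i$ divides the step number are tested, in a single call of Theorem 5.

Finally, all depths are tested once more. The attempt succeeds if no released job is then unfinished. In that case, $\delta(s)$ is the prefix length of the last job of $s$.

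**Correctness.** Suppose that another string shares the $\delta(s)$-prefix of $s$ after a successful attempt. By induction on the depth, both strings have finished all jobs up to the last depth of $s$. The final test then releases a further job for $s$, a contradiction.

**Cost of an attempt.** A PE spends at most $28\nu L$ units, and the hashing takes elapsed time $O(\nu L)$. Each PE therefore finishes at most $28\nu2^{-i}$ jobs of depth $i$, and none of depth greater than $T+4$. Depth $i$ is tested $O((i+1)^2)$ times. The values of $h$ in the $O(\log p)$ calls of Theorem 5 thus sum to
$$\sum_iO\big((i+1)^2\nu2^{-i}\big)=O(\nu).$$

For these calls we use $\kappa=2k$ and $q=\lceil\sqrt r\rceil$. By (A), $2k\le\log p\le\sqrt r$. Hence $q^{2k}\le ep$, and each PE simulates at most three grid nodes at constant overhead. Also $q\log p=O(r)$. An attempt therefore takes expected time
$$O\big(\nu L+\alpha kr+k(\nu+r\log p)(1+\beta\log p)\big). \tag{3}$$

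**Success.** Call an attempt *clean* if its at most $n(T+5)$ possible hash arguments have distinct fingerprints. With a sufficiently large polynomial range, an attempt is unclean with probability at most $1/(4p\nu)$. In a clean attempt, $s$ gets no job beyond the least depth $i(s)$ with $2^{i(s)}L\ge\mathrm{dist}(s)$.

Let $L^*$ be the first value of $L$ for which $\nu L$ is at least the sum of $\mathrm{dist}(s)$ on every PE. Then $L^*=O(D/n)$. We claim that every clean attempt with $L\ge L^*$ succeeds.

In such an attempt, $i(s)<T$ for all $s$. The jobs on a PE need at most $\sum_s\max(L,4\,\mathrm{dist}(s))\le5\nu L$ units. So a PE exhausts its allowance in at most $5T$ steps.

Fix $s$, and let $u$ be another string with the longest common prefix with $s$. Call a step *quiet* if neither the PE of $s$ nor the PE of $u$ exhausts its allowance. At least $4T$ steps are quiet. In a quiet step, both PEs finish all their released jobs. Label this step with the largest depth $i$ that both $s$ and $u$ have finished.

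If $i<i(s)$, the two strings have equal fingerprints at depth $i$. The next test of that depth releases depth $i+1$ for both, and it occurs within $\tau_i$ steps, counting the current one. So at most $\tau_i$ quiet steps have label $i$. Since $\sum_{i<T}\tau_i<3T$, some quiet step has label $i(s)$. Thus $s$ finishes its last possible job, which proves the claim.

**Total cost.** Let $J$ count the failed attempts with $L\ge L^*$. Then $\Pr[J\ge j]\le(4p)^{-j}$, and the last attempt has $L\le2^JL^*$. Its lengths sum to at most $28\nu L=O(2^JD/p)$ on every PE.

The values of $L$ over all attempts have expected sum $O(L^*)$. The largest final length is at most $\max(L,2\hat d)$ if the last attempt is clean, and at most $28\nu L$ otherwise. Each attempt is unclean with probability less than $1/\nu$, so $\mathbb E\max_s\delta(s)=O(\hat d)$.

The expected number of attempts is $O(1+\log(L^*/l_0))$, which is both $O(\log\hat d)$ and $O(D/(nl_0))$. Summing (3) and using $1+\beta\log p\le l_0(1+\beta\log\sigma)$ gives the bound of Theorem 6. ∎
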